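\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,array}

\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\La}{\mathfrak a}
\newcommand{\SU}[1]{\mathbf{SU}(#1)}
\newcommand{\U}[1]{\mathbf{U}(#1)}
\newcommand{\SP}[1]{\mathbf{Sp}(#1)}
\newcommand{\SO}[1]{\mathbf{SO}(#1)}
\newcommand{\Spin}[1]{\mathbf{Spin}(#1)}
\newcommand{\Gtwo}{\mathbf G_2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Orbifold quotients of spheres]{Orbifold quotients of spheres\\
and the equation of their boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gorodski and Lytchak on isometric
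actions on spheres whose orbit space is a Riemannian orbifold. The metric of
the quotient is read off from the invariant polynomial that defines one face
of its boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact group of orthogonal transformations of $V=\R^{n+1}$, let
$X=\bS^n/G$ be the orbit space of the unit sphere, and put $k=\dim X$.
Gorodski and Lytchak~\cite{GL16} determined all cases in which $X$ is a
Riemannian orbifold. In this paper we give a simpler proof of their result.

Two sources of such quotients are classical. Polar representations give
orbifolds of constant curvature~$1$. Almost free linear actions of $\U1$ and
$\SU2$ give the \emph{weighted} complex and quaternionic projective spaces.
The main theorem of~\cite{GL16} says that, up to coverings, only one more
geometry occurs.

\begin{thm}\label{main}
If $X$ is a Riemannian orbifold, then its universal orbi-covering $\tilde X$
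has constant curvature $1$ or $4$, or is a weighted complex or quaternionic
projective space.
\end{thm}

The case $k=2$ is due to Straume~\cite{Str}, and we quote it, as
does~\cite{GL16}. For $k\geq3$ the only proof known to us is the original one
(cf.\ the survey~\cite[\S2.3]{Go}). It first shows, by Alexandrov geometry,
that positively curved orbifolds with boundary are good in these dimensions.
It then runs an induction on $k$ which depends on a rigidity theorem of Hang
and Wang, on the classification of polar representations, and on the tables of
irreducible representations of small cohomogeneity in~\cite{GL14}. The
curvature is computed separately for each representation that survives.

We need none of these steps; in particular, the auxiliary theorem on abstract
orbifolds is neither used nor reproved. We compute the metric of $X$ without
knowing the representation. Once the curvature is known, the representations
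are not hard to find, and we recover the whole classification
of~\cite{GL16}. In Table~1, $\bS^k(\frac12)$ is the sphere of curvature~$4$,
and a subscript with $j$ plus signs denotes its quotient by $j$ commuting
reflections.

\begin{thm}\label{list}
The space $X$ is a Riemannian orbifold exactly in the following cases:
\begin{itemize}
\item the representation is polar or has cohomogeneity~$3$;
\item the identity component $G^0$ is $\U1$ and has no trivial summand in $V$,
or it is $\SU2$ and has only summands of quaternionic type;
\item the representation of $G^0$ appears in Table~1.
\end{itemize}
In particular, $2\leq k\leq5$ if $X$ is an orbifold, the representation is not
polar and $G$ has rank at least~$2$.
\setlength{\extrarowheight}{0.1cm}
\[
\begin{array}{|c|c|c|c|}
\hline
G^0 & V & \textsl{Range} & \bS^n/G^0\\
\hline
\Spin9 & \R^{16}\oplus\R^{16} & & \bS^3_{++}(\frac12)\\
\SU p & \C^p\oplus\C^p & p\geq3 & \bS^3_+(\frac12)\\
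\U p & \C^p\oplus\C^p & p\geq2 & \bS^3_+(\frac12)\\
\SP p & \HH^p\oplus\HH^p & p\geq2 & \bS^5_+(\frac12)\\
\SP p\,\U1 & \HH^p\oplus\HH^p & p\geq2 & \bS^4_{++}(\frac12)\\
\SP p\,\SP1 & \HH^p\oplus\HH^p & p\geq2 & \bS^3_{++}(\frac12)\\
\SP p\,\mathbf T^2 & \HH^p\oplus\HH^p & p\geq2 & \bS^3_{+++}(\frac12)\\
\hline
\end{array}
\]
\begin{center}
\textsc{Table 1.} \textup{The actions are diagonal, except that the two circle
factors of $\mathbf T^2$ act on one summand each.}
\end{center}
\end{thm}

Here is the idea of the proof of Theorem~\ref{main}. After the usual
reduction, $G$ is connected, the principal isotropy group is trivial, and $X$
has boundary. A face of the boundary is the zero set of an invariant
polynomial~$\delta$. Since gradients of invariants are tangent to the strata,
$\nabla\log\delta$ is a derivation of the algebra of invariants. It lowers
degrees, and this forces the algebra to be a polynomial ring. We obtain
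homogeneous coordinates $s=|v|^2,x_1,\dots,x_k$ with
$\nabla x_i\perp\nabla\delta$. In these coordinates $\delta$ has only one
complex critical point on the hyperplane $s=1$, and none at infinity. By
B\'ezout's theorem this is possible only if, after a linear change,
\[ \delta=s^c-x_1^2-\dots-x_k^2 . \]
The relations $\nabla x_i\perp\nabla\delta$ then determine the metric, which
has constant curvature~$c^2$.

Several ingredients come from earlier work. For groups whose invariants are
assumed to form a polynomial ring, coordinates with
$\nabla x_i\perp\nabla\delta$ were introduced by Sartori and
Talamini~\cite{ST,Ta}. Equation~\eqref{canonical} below is their boundary
equation, and they also found the unique non-degenerate maximum of $\delta$ and
the resulting bound on the degrees. Our Lemma~\ref{derivation}, which needs no
such assumption, is an algebraic counterpart of Wilking's soul orbit
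theorem~\cite{Wi}. The hypothesis $k\geq3$ enters through the argument by which
Fulton and Hansen~\cite{FH} show that algebraic immersions of small codimension
are embeddings. The idea of proving roundness by complexifying was suggested by
the work of Burns and Leung on Zoll spheres~\cite{BL}. From~\cite{GL16} we keep
the reduction to trivial principal isotropy, the view of a stratum as another
spherical quotient, and the use of transitive actions on spheres in the
reducible case. The weight argument in Section~\ref{four} follows the method
of~\cite{Da,GT}.

The paper is organized as follows. Section~\ref{prelim} states the results that
we quote and proves two easy lemmas. In Section~\ref{boundary} we study the
polynomials that define the boundary. In Section~\ref{mainstep} we compute the
metric and prove Theorem~\ref{main}. The last two sections are needed only for
Theorem~\ref{list}: Section~\ref{four} finds the representations with a
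quotient of curvature~$4$, and Section~\ref{conclusion} finishes the proof.

\section{Preliminaries}\label{prelim}

\subsection{Slices and polar representations}\label{polar}
For $v\in V$, let $N_v=(\Lg v)^\perp$ be the slice representation of $G_v$, and
put $\nu_v=N_v\cap v^\perp$. We call $v$ \emph{singular} if its orbit does not
have maximal dimension. By~\cite{LT}, $X$ is a Riemannian orbifold if and only
if $N_v$ is polar for all $v\neq0$. In that case, great circles normal to the
orbits project to orbifold-geodesics. The condition depends only on $G^0$, and
$\bS^n/G^0\to X$ is then an orbi-covering. The representation $V$ is itself
polar if and only if $X$ is an orbifold of constant curvature~$1$; this
includes all cases with $k\leq1$.

Let a compact group $L$ act polarly on $N$, with section $\La$ and generalized
Weyl group~$\Gamma$. We use the following standard facts~\cite{PT}. Restriction
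is an isomorphism $\R[N]^L\to\R[\La]^\Gamma$. The Weyl group $W$ of $L^0$ is a
reflection group, normal in $\Gamma$, and the union of its mirrors is the set
of singular points of~$\La$. The number $\dim N-\dim\La$ is the sum, over all
mirrors, of the drop in orbit dimension at a generic point of the mirror. The
slice representation at $a\in\La$ is polar, with Weyl group~$W_a$.

\subsection{Strata}\label{strata}
Let $L=G_v$. Since $(\Lg v)^L=\Lg^Lv$, the normal space in $V^L$ to the orbit
of the normalizer $N_G(L)$ through $v$ is $N_v^L$. Hence the stratum of $X$ with
isotropy group $L$ is locally isometric to an open dense part of
$\bS(V^L)/N_G(L)$. If $L$ is a principal isotropy group, then the latter space
is isometric to $X$, and $N_G(L)/L$ acts on $V^L$ with trivial principal
isotropy group~\cite{LR,Str}.

\subsection{Two known cases}
Straume~\cite{Str} proved that a non-polar representation of a connected group
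with $k=2$ has the same orbit space as a representation of a one-dimensional
group on~$\R^4$.

\begin{lem}\label{known}
Assume that $k=2$, or that $k\geq2$ and $G$ acts almost freely on $\bS^n$. Then
$\tilde X$ is a unit sphere or a weighted projective space. If its curvature is
constant, it equals $1$ or~$4$.
\end{lem}

\begin{proof}
A circle acting on $\R^4$ is polar or almost free on $\bS^3$. So, by Straume's
theorem, it suffices to consider almost free actions. A weight vector is fixed
by a subtorus of codimension at most one in a maximal torus. Hence $G^0$ is
trivial, $\U1$ or $\SU2$, and $\tilde X=\bS^n/G^0$. A simply connected orbifold
of constant curvature is a manifold. A weighted projective space that is a
manifold is the base of a Hopf fibration, and so has planes of curvature~$4$.
\end{proof}

\subsection{Right angles}
The next lemma is a weak form of \cite[Lemma~2.3]{GL16} which does not require
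the classification of polar representations.

\begin{lem}\label{right}
If a compact connected group $L$ acts polarly on $N$ with trivial principal
isotropy group, then any two mirrors of its Weyl group are orthogonal.
\end{lem}

\begin{proof}
Suppose that two mirrors are not orthogonal. Pass to the identity component of
the slice representation at a generic point of their intersection, and discard
the trivial summand. Now $N$ has cohomogeneity~$2$, so $\dim N=\dim L+2$. It is
irreducible, because its Weyl group has only one quadratic invariant. For
singular $v\neq0$ the group $L_v$ acts transitively, hence freely, on the unit
sphere of $\nu_v$, so it has rank~$1$. Looking at a weight vector, we see that
$L$ has rank at most~$2$.

Tori have no irreducible representations of dimension greater than $2$, and
$\SU3$, $\SP2$, $\Gtwo$ have none of real dimension $10$, $12$, $16$,
respectively. The other groups of rank at most $2$ give $\SO3$ on $\R^5$,
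$\SO2\times\SO3$ on $\R^6$, and $\SO4$ on $\R^8$. Their principal isotropy
groups have orders $4$, $2$ and $4$, a contradiction.
\end{proof}

\subsection{The complex quotient}\label{complex}
Let $A=\R[V]^G$, let $Q=\operatorname{Spec}(A\otimes\C)$, and let
$\pi:V_\C\to Q$ be the quotient map. The variety $Q$ has dimension $k+1$ and
parametrizes the closed $G_\C$-orbits. We need Luna's slice theorem~\cite{Lu}
together with the comparison of real and complex strata in~\cite[\S5]{Sch}:

\begin{enumerate}
\item[(a)] The stabilizer of the closed orbit over $q\in Q$ is conjugate to
$L_\C$, for an isotropy group $L$ of the real representation. We call $L$, which
is unique up to conjugacy, the \emph{type} of~$q$. The points whose type
contains a conjugate of $L$ form the closed irreducible set $\pi(V^L_\C)$.
\item[(b)] If $q$ has type $G_v$, then the analytic germ of $Q$ at $q$ is
isomorphic to the germ at $0$ of the complex quotient of $N_v$. The isomorphism
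preserves types up to conjugacy in $G$. For $q=\pi(v)$ it is induced by
$w\mapsto\pi(v+w)$.
\end{enumerate}

Suppose that $X$ is an orbifold and $q\neq0$. We can take $v\neq0$ in~(b), so
$Q$ looks at $q$ like $\La_\C/\Gamma$ at $0$, where $\La$ is a section of $N_v$.
By~(a), applied to $N_v$, the points of singular type form the Zariski closure
of the real ones. They therefore correspond to the complexified mirrors of~$W$.

\section{Equations of the boundary}\label{boundary}

In this section we assume that
\begin{equation}\tag{$*$}\label{standing}
\parbox{0.85\textwidth}{$G$ is connected and has trivial principal isotropy
group, $\bS^n$ contains singular vectors, and $X$ is a Riemannian orbifold of
dimension $k\geq3$.}
\end{equation}
All slice representations then have trivial principal isotropy groups.

\subsection{A derivation}
The ring $A$ is factorial: the irreducible factors of an invariant are
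invariant, because $G$ is connected and has no non-trivial real characters.

Let $\Sigma\subset Q$ be the set of points whose type is an infinite group. By
Subsection~\ref{complex}, it is a hypersurface, and its irreducible components
have the form $\Sigma_i=\pi(V_\C^{H_i})$, $i=0,\dots,l$. The invariants
vanishing on $V^{H_i}$ thus form a homogeneous prime ideal of height one. Let
$\delta_i\in A$ be a generator; it also generates the ideal of $\Sigma_i$ in
$A\otimes\C$. The real zeros of $\delta_0\cdots\delta_l$ are the singular
vectors. They have codimension at least $2$ in $V$, so we may assume that
$\delta_i\geq0$. Put $s(v)=|v|^2$.

\begin{lem}\label{derivation}
Let $\delta$ be a product of one or more distinct $\delta_i$. Then
\[ Dp=\frac{\langle\nabla\delta,\nabla p\rangle}{\delta} \]
defines a derivation of $A$ of degree $-2$. Let $B$ be its kernel, and let
$B_+\subset B$ be the ideal spanned by the elements of positive degree.
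\begin{enumerate}
\item $A$ is the polynomial ring $B[s]$, and $B$ contains each $\delta_j$ that
does not divide~$\delta$.
\item The common zeros of $B_+$ in $\bS^n$ form a single orbit $O$, on which
$\delta|_{\bS^n}$ attains its maximum.
\item The gradient flow of $\log\delta$ on $\Omega=\bS^n\cap\{\delta>0\}$ fixes
$O$ and moves every compact set into any given neighborhood of~$O$.
\end{enumerate}
\end{lem}

\begin{proof}
The gradient of $p\in A$ is equivariant, hence tangent to $V^{H_i}$. So
$\langle\nabla\delta_i,\nabla p\rangle$ vanishes on $V^{H_i}$ and is divisible
by $\delta_i$. Thus $D_i=\nabla\log\delta_i$ is a derivation of $A$ of degree
$-2$, and so is $D$, which is a sum of some~$D_i$. If $\delta_j$ does not divide
$\delta$, the identity $\delta\,D\delta_j=\delta_j\,D_j\delta$ shows that it
divides $D\delta_j$. Comparing degrees gives $D\delta_j=0$.

Let $e=\deg\delta$. By Euler's formula $Ds=2e$. Hence, for homogeneous $p\in A$,
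the finite sum
\[ \sum_{j\geq0}\frac1{j!}\Bigl(-\frac s{2e}\Bigr)^jD^jp \]
lies in $B$, and it is congruent to $p$ modulo~$s$. By induction on the degree,
$B$ and $s$ generate $A$. Applying $D$ to a relation of least degree in $s$
shows that there is no relation. This proves~(1).

The flow in (3) exists for all positive times, since $\delta$ increases along
it. Let $p\in B$ be homogeneous of degree $r>0$. Separating the radial
components in $Dp=0$, we get $\dot p=-er\,p$ along the flow. So $p$ vanishes at
the maxima of $\delta$ and tends to zero uniformly along the flow. Since
$A=B[s]$ separates orbits, the common zeros of $B_+$ in $\bS^n$ form just one
orbit. Now (2) and~(3) follow.
\end{proof}

\begin{lem}\label{free}
The ring $A/(s)$ is a polynomial ring in $k$ homogeneous variables, and
$Q\cong\C^{k+1}$. The hypersurface $\Sigma$ has normal crossings away from~$0$.
\end{lem}

\begin{proof}
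Apply Lemma~\ref{derivation} to $\delta=\delta_0\cdots\delta_l$, so that
$\Omega$ is the set of unit vectors with finite isotropy group. We claim that
$G$ acts freely on $\Omega$. Since $\bS^n$ is simply connected, $\pi_1(\Omega)$
is generated by small loops around the singular strata of codimension $2$ in
$\bS^n$. Such a loop is an orbit of the circle $G_v^0$, where $v$ lies in the
stratum. Hence the orbit map $\pi_1(G)\to\pi_1(\Omega)$ is onto. By
Lemma~\ref{derivation}(3), $\pi_1(O)\to\pi_1(\Omega)$ is injective. So
$\pi_1(G)\to\pi_1(O)$ is onto, which means that the finite isotropy groups
along $O$ are trivial. As the flow is equivariant, the claim follows.

By Subsection~\ref{complex}(b), $Q=\operatorname{Spec}(B\otimes\C)\times\C$ is
smooth at $\pi(O)$. Thus the $k$-dimensional graded ring $B\cong A/(s)$ is
regular at $B_+$. It is therefore generated by $k$ homogeneous elements, and
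these are algebraically independent.

Finally, let $v\neq0$, and let $\La$, $W$, $\Gamma$ belong to $N_v$. The
stabilizer in $\Gamma$ of a chamber of $W$ fixes a small interior point $a$ of
this chamber. The vector $v+a$ is not singular, so its isotropy group is
trivial by the claim. Hence $\Gamma=W$. By Lemma~\ref{right}, $\Gamma$ acts by
changing the signs of some coordinates $a_1,\dots,a_j$. So $\La_\C/\Gamma$ has
coordinates $a_1^2,\dots,a_j^2,a_{j+1},\dots,a_{k+1}$, and $\Sigma$ is the union
of the first $j$ coordinate hyperplanes.
\end{proof}

\subsection{No face meets itself}
We recall the connectedness theorem of Bertini
\cite[Theorem~3.3.3]{La}: the intersection of an irreducible projective variety
of dimension $m$ with fewer than $m$ arbitrary hyperplanes is connected.

\begin{lem}\label{transverse}
At every point $q\neq0$ of $Q$, the differentials of $s$ and of those
$\delta_i$ that vanish at $q$ are linearly independent.
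\end{lem}

\begin{proof}
Let $f:Y\to\Sigma_i\subset\C^{k+1}$ be the normalization. Then $Y$ is an
irreducible weighted affine cone of dimension $k$, and $f^{-1}(0)=\{0\}$. Since
$\Sigma$ has normal crossings, $f$ is an immersion on $Y\setminus\{0\}$. The set
\[ E=\{(y,y')\in Y\times Y: f(y)=f(y')\} \]
is defined by $k+1$ homogeneous equations. Suitable powers of them are
hyperplane sections in a projective embedding of the irreducible variety
$((Y\times Y)\setminus\{0\})/\C^*$. This variety has dimension $2k-1$, which
exceeds $k+1$ because $k\geq3$. So $E\setminus\{0\}$ is connected. The diagonal
is closed in it, and also open, since $f$ is an immersion. Hence $f$ is
injective, and $\Sigma_i$ has at most one branch at~$q$.

By Lemma~\ref{free}, the $\delta_i$ vanishing at $q$ now have independent
differentials there. Let $L$ be the type of $q$, and write $q=\pi(z)$ with
$0\neq z\in V_\C^L$. By Subsection~\ref{complex}(a), these $\delta_i$ vanish on
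all of $V^L_\C$. But $s$ is a non-degenerate quadratic form on $V_\C^L$, so its
differential at $z$ does not vanish on this space.
\end{proof}

\begin{ex}
The lemma fails for $k=2$. The invariants of $\U2$ on $\C^2\oplus\R^3$ are
generated by $a=|z|^2$, $b=|w|^2$ and $t=\langle h(z),w\rangle$, where $h$ is the
Hopf map. Here $\Sigma$ is the Whitney umbrella $a^2b=t^2$, and $X$ is a bad
orbifold.
\end{ex}

\section{Main step}\label{mainstep}

\begin{thm}\label{constant}
Under the assumptions \eqref{standing}, $X$ has constant curvature $1$ or~$4$.
\end{thm}

\begin{proof}
\emph{Coordinates.} Apply Lemma~\ref{derivation} to $\delta=\delta_0$, and write
$\deg\delta=2c$. By Lemma~\ref{free}, $B\cong A/(s)$ is a polynomial ring. The
elements $\delta_1,\dots,\delta_l$ lie in $B_+$. By Lemma~\ref{transverse} at
the point $\pi(O)$, they are linearly independent modulo $B_+^2$. So they extend
to a system $\delta_1,\dots,\delta_l,x_{l+1},\dots,x_k$ of free homogeneous
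generators of~$B$. Put $x_i=\sqrt{\delta_i}$ for $1\leq i\leq l$, and let $c_i$
be the degree of $x_i$. Then $A$ is contained in the polynomial ring
\[ \hat A=\R[s,x_1,\dots,x_k]. \]
The $l$ mirrors at $O$ correspond to $\delta_1,\dots,\delta_l$. Hence, with
suitable signs for the square roots, $x=(x_1,\dots,x_k)$ is a coordinate system
on an orbifold chart of $X$ centered at~$O$.

The functions $g_{ij}=\langle\nabla x_i,\nabla x_j\rangle$ lie in $\hat A$ and
have degree $c_i+c_j-2$. This is clear for $i,j>l$. For $i\leq l$ we have
$g_{ii}=\frac14D_i\delta_i$, $g_{ij}=\frac12x_iD_ix_j$ if $j>l$, and $g_{ij}=0$
otherwise. Write $\delta=P(s,x)$, and denote the partial derivatives of $P$ by
$P_s,P_1,\dots,P_k$. The relations $\langle\nabla\delta,\nabla x_j\rangle=0$
become the polynomial identities
\begin{equation}\label{canonical}
\sum_i g_{ij}P_i=-2c_jx_jP_s,\qquad j=1,\dots,k.
\end{equation}

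\emph{Critical points.} We claim that $x=0$ at every point
$(s,x)\in\C^{k+1}\setminus\{0\}$ where $P_1=\dots=P_k=0$. Suppose first that
$P=0$ at this point. By Lemma~\ref{transverse}, at its image in $Q$ the functions
$s$, $\delta$ and the other vanishing $\delta_i$ are part of a local coordinate
system. After extracting square roots of $\delta_1,\dots,\delta_l$, the
functions $s$ and $\delta$ are still part of a coordinate system. This
contradicts $P_1=\dots=P_k=0$. So $P\neq0$. Euler's formula gives $P_s\neq0$, and
\eqref{canonical} gives $x=0$.

On the other hand, the real function $P(1,x)$ has a local maximum at $x=0$.
Differentiating \eqref{canonical} at $(1,0)$, we get
\[ (g_{ij})\cdot\operatorname{Hess}_xP
   =-2P_s\operatorname{diag}(c_1,\dots,c_k), \]
where $P_s=cP>0$. So the Hessian is non-degenerate, and hence negative definite.
In particular, each $x_i^2$ occurs in $P$, multiplied by a power of $s$. Thus
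$c_i\leq c$ for all~$i$.

\emph{Degrees.} Consider the weighted homogeneous map
\[ \Phi=(s,P_1,\dots,P_k):\C^{k+1}\to\C^{k+1}. \]
By the claim, $\Phi^{-1}(0)=\{0\}$. So $\Phi$ is finite, and by B\'ezout's
theorem its degree is $\prod_i(2c-c_i)/c_i$. Again by the claim, the fiber over
$(1,0)$ consists of the single point $(1,0)$, at which $\Phi$ is a local
isomorphism. So the degree is~$1$. As $c_i\leq c$, we conclude that $c_i=c$ for
all~$i$.

It follows that $P$ has degree two in $x$. It has no terms linear in $x$,
because $x=0$ is critical. After rescaling $\delta$ and changing $x$ linearly,
\[ P=s^c-x_1^2-\dots-x_k^2 . \]

\emph{The metric.} Now \eqref{canonical} reads
$\sum_ig_{ij}x_i=c^2s^{c-1}x_j$. Since $g_{ij}$ has degree $2c-2$, it has the
form $h_{ij}(s)+\sum_mt_{ijm}(s)\,x_m$. Comparing coefficients, we see that
$(h_{ij})=c^2s^{c-1}I$ and that $t_{ijm}$ is skew in $i,m$. Being also symmetric
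in $i,j$, the tensor $t$ vanishes. Subtracting the radial components, we find
that the gradients of the $x_i$ on $\bS^n$ have the Gram matrix
\[ c^2\,(I-xx^{t}). \]
This is the inverse metric of the principal part of $X$ in the coordinates~$x$.
The matrix $I-xx^t$ is the inverse metric of a unit hemisphere, in the
coordinates given by orthogonal projection to the ball $|x|<1$. So $X$ has
constant curvature~$c^2$.

\emph{The value of $c$.} Among the strata of $X$ of dimension at least $2$,
choose one of least dimension, and let $L$ be its isotropy group. Strata are
totally geodesic, so $\bS(V^L)/N_G(L)$ has curvature $c^2$ on an open dense set
(Subsection~\ref{strata}). Since $X$ is locally a quotient by commuting
reflections, the dimensions of its strata form an interval of integers. Hence
either our stratum has dimension $2$, or $X$ has no strata of smaller
dimension. In the second case $N_G(L)/L$ acts freely on $\bS(V^L)$. In both
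cases Lemma~\ref{known} gives $c^2\in\{1,4\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Subsection~\ref{polar} and Lemma~\ref{known} we may assume $k\geq3$. Let $H$
be a principal isotropy group, and put $K=N_G(H)/H$. Replacing $(G,V)$ by
$(K^0,V^H)$ does not change $\tilde X$. If $K^0$ acts almost freely on
$\bS(V^H)$, we apply Lemma~\ref{known}. Otherwise \eqref{standing} holds, and we
apply Theorem~\ref{constant}.
\end{proof}

\section{Quotients of curvature $4$}\label{four}

In this section $G$ is connected and $X=\bS^k(\frac12)/\Gamma$, where $\Gamma$
is finite and $k\geq3$.

\subsection{Normal spheres}
A \emph{flat triple} consists of three non-zero vectors $u_1,u_2,u_3$ with
$u_i\in\nu_{u_j}$ for $i\neq j$.

\begin{lem}\label{normal}
For every $v\neq0$, the unit sphere of $\nu_v$ lies in a single orbit. There are
no flat triples in~$V$.
\end{lem}

\begin{proof}
The first statement holds because all orbifold-geodesics of length $\pi/2$ that
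start at a given point of $X$ have the same endpoint. It implies that
$u'\in\Lg u$ for any orthonormal $u,u'\in\nu_v$, which gives the second.
\end{proof}

\subsection{The irreducible case}

\begin{prop}\label{irreducible}
The representation $V$ is reducible.
\end{prop}

\begin{proof}
Suppose that it is irreducible. Put $U=V$ if $V$ has an invariant complex
structure (the \emph{complex case}), and $U=V\otimes\C$ otherwise (the
\emph{real case}). Let $\lambda$ be the highest weight of $U$. For a weight
$\mu$, put $V_\mu=U_\mu$ in the complex case and
$V_\mu=V\cap(U_\mu+U_{-\mu})$ in the real case. If $\mu-\mu'$, and in the real
case also $\mu+\mu'$, is neither zero nor a root, then $V_{\mu'}\subset\nu_v$ for
all $v\in V_\mu$.

Let $\beta_1,\dots,\beta_r$ be Kostant's cascade: take the highest root of each
simple factor, and repeat within the roots orthogonal to those already taken.
These roots are strongly orthogonal, the product of their reflections is the
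longest element of the Weyl group, and in each simple factor at most one of
them is short. Hence an integral combination $\sum a_i\beta_i$ is a root only if
$\sum|a_i|=1$. Put $n_i=\langle\lambda,\beta_i^\vee\rangle$ and
$\kappa=\sum n_i$; this is Dadok's invariant~\cite{Da}.

Under the commuting subalgebras $\mathfrak{sl}_2$ of the $\beta_i$, a highest
weight vector generates the module $\bigotimes_iS^{n_i}\C^2$. Its weights are
$\lambda-\sum j_i\beta_i$, $0\leq j_i\leq n_i$, and they include the lowest
weight of $U$. In the real case the invariant symmetric form is therefore
non-zero on this module, so $\kappa$ is even. At least half of these weights
have $\sum j_i$ even. Three different spaces $V_\mu$ with $\sum j_i$ even would
give a flat triple. So $\prod(n_i+1)$ is at most $4$ in the complex case, and at
most $8$ in the real case. Consequently, either $\kappa\leq2$, or the non-zero
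$n_i$ are
\[ (3)\ \text{ in the complex case};\qquad
   (4),\ (6)\text{ or }(3,1)\ \text{ in the real case}. \]

\emph{Assume that $\kappa\leq2$.} The number $\kappa$ is additive in $\lambda$,
so these representations of the semisimple part $G'$ of $G$ are read off from
its values on the fundamental weights (cf.~\cite{Da,GT}). If $\kappa\leq1$, then
$U$ is one-dimensional or the standard module of $\SU p$ or $\SP p$, and $k=0$.
If $\kappa=2$, then up to automorphisms $U$ is one of the following.
\begin{enumerate}
\item[(i)] The complexification of a real module $V'$ of $G'$, namely: an
adjoint module; a module whose highest weight is a short root; the vector
module of $\SO p$; the spin module of $\Spin7$ or $\Spin9$; or
$\HH^p\otimes_\HH\HH^q$ for $\SP p\,\SP q$. All these $V'$ are polar.
\item[(ii)] $\C^p\otimes\C^q$, $p\geq3$, for $\SU p\times\SU q$ or
$\SU p\times\SP{q/2}$; $S^2\C^p$, $p\geq3$, or $\Lambda^2\C^p$, $p\geq5$, for
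$\SU p$; $\C^{16}$ for $\Spin{10}$; or $\C^{27}$ for $\mathbf E_6$.
\end{enumerate}
Each module in (ii) is a restriction of the isotropy representation of a
Hermitian symmetric space. If this space has rank at least $3$, a maximal flat
contains a flat triple. Otherwise $U$ is $\C^p\otimes\C^2$, $\Lambda^2\C^5$ or
$\C^{16}$, and $k=1$.

In (i), as $V$ is irreducible and not polar, we must have $V=V'\otimes\C$ and
$G=\U1\cdot G'$. For a unit vector $v\in V'$ we get
$\nu_v=\nu'_v\oplus iv^\perp$, where $\nu'_v$ and $v^\perp$ are taken in $V'$.
Suppose that there is a unit vector $u\in\nu'_v$, and choose a unit vector
$u'\in\Lg'v$. The modulus of the complex quadratic form is $G$-invariant, and it
takes the values $1$ and $0$ on the vectors $u$ and $(u+iu')/\sqrt2$ of $\nu_v$.
This contradicts Lemma~\ref{normal}. So $G'$ is transitive on $\bS(V')$, and it
is $\SO p$, $\Gtwo$, $\Spin7$, $\Spin9$ or $\SP p\,\SP1$. In these cases $G'_v$
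has cohomogeneity at most $2$ on $v^\perp$, so $k\leq2$.

\emph{Assume that $\kappa\geq3$.} Let $\beta$ be the root $\beta_i$ with
$n_i\geq3$. It is the highest root of a simple factor $G_1$, since within a
factor the largest $n_i$ belongs to the highest root. In the complex case,
$V_{\lambda-2\beta}$ and $V_{\lambda-3\beta}$ lie in $\nu_v$ for
$v\in V_\lambda$. The moment map sends a unit weight vector to its weight, and
these two weights have different lengths. This contradicts Lemma~\ref{normal}.

In the real case, $\lambda-\beta$ equals $\beta$, $2\beta$ or
$\frac12(\beta+\beta')$, where $\beta'$ is another root of the cascade. This
weight is dominant. Indeed, in the last case let $\alpha$ be a simple root. If
$\alpha\perp\beta$, then
$\langle\lambda-\beta,\alpha\rangle=\langle\lambda,\alpha\rangle\geq0$, and
otherwise $\langle\beta,\alpha\rangle\geq|\langle\beta',\alpha\rangle|$ because
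$\beta$ is long. So $U$ is the Cartan product of the adjoint module of $G_1$ and
the module with highest weight $\lambda-\beta$. By the Borel--Weil theorem,
Cartan multiplication has no zero divisors. Hence the multiplicity of
$\lambda-\beta$ in $U$ is at least the rank of $G_1$. By
$\mathfrak{sl}_2$-theory, the same holds for $\mu=\lambda-2\beta$.

Let $0\neq u\in V_\mu$. Since $2\mu$ is not a root, the projection of
$\R u+\Lg u$ to $V_\mu$ is $\R u+\mathfrak tu$, where $\mathfrak t$ is the Lie
algebra of the maximal torus. If $\mu$ had multiplicity at least $2$, there
would be a non-zero $u'\in V_\mu\cap\nu_u$, and $u$, $u'$ and a vector of
$V_\lambda$ would form a flat triple. So $G_1$ has rank one, and three cases
remain. For $\SO3$ on $\R^5$ we have $k=1$. For $\SO3$ on $\R^7$, the slice at a
vector of weight zero is a circle action with weights $2$ and $3$, which is not
polar. The last case is $\SU2\cdot\SP q$ on $\HH^2\otimes_\HH\HH^q$. Here the
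$\SP q$-orbits are separated by the Gram matrix in $\R\oplus\R^5$, on which
$\SU2$ acts with cohomogeneity~$3$. So $k\leq2$, a contradiction.
\end{proof}

\subsection{The reducible case}
We recall the list of connected groups of isometries that are transitive on
$\bS^{m-1}$, $m\geq3$ \cite[7.13]{Be}. Such a group has a transitive simple
factor, which is $\SO m$, $\SU{m/2}$, $\SP{m/4}$, or one of $\Gtwo$, $\Spin7$,
$\Spin9$ with $m=7,8,16$. The complementary factor has rank at most one and acts
by complex or quaternionic scalars.

\begin{prop}\label{reducible}
Either $G=\SU2$ acts on $\HH^2$ by the Hopf action, or the representation and
its orbit space are as in Table~1.
\end{prop}

\begin{proof}
By Proposition~\ref{irreducible}, $V=V_1\oplus V_2$ with $V_i\neq0$ invariant.
Choose unit vectors $v_i\in V_i$. Since $V_2\subset\nu_{v_1}$ and
$V_1\subset\nu_{v_2}$, Lemma~\ref{normal} shows that $G$ is transitive on both
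spheres $\bS(V_i)$. Thus $G_{v_1}$ acts polarly on $\nu_{v_1}=V_2$ with
cohomogeneity $k$, and likewise $G_{v_2}$ on $V_1$. In particular
$\dim V_i\geq3$, so the $G_{v_i}$ are connected.

The images of $v_1$ and $v_2$ in $X$ have distance $\pi/2$. Their preimages in
$\bS^k(\frac12)$ are therefore antipodal fixed points of $\Gamma$. So $\Gamma$ is
the Weyl group of both slice representations, and each mirror has the same drop
in orbit dimension at both points. By Subsection~\ref{polar}, $V_1$ and $V_2$
have the same dimension~$m$.

Let $G'$ be a simple factor of $G$ that is transitive on $\bS(V_1)$. It acts
non-trivially on $V_2$, for otherwise $k=1$. By the list it is transitive on
$\bS(V_2)$ as well: this is clear for $m\leq4$, and for $m>4$ its rank is at
least~$2$. Two different $8$-dimensional modules of $\Spin8$ give $k=1$. In all
other cases the list shows that $V_1\cong V_2$ as $G'$-modules. So
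$G=G'\cdot Z$, where $Z$ is connected and acts on each summand by scalars.

If $G'$ is $\SO m$, $\Gtwo$ or $\Spin7$, then $k=2$. If $G'=\Spin9$, then
$G_{v_1}=\Spin7$ acts on $V_2=\R\oplus\R^7\oplus\R^8$ and is transitive on
$\bS^6\times\bS^7$. This action is polar, $k=3$, and $\Gamma$ is generated by two
commuting reflections.

Otherwise $V_i=\F^p$, where either $\F=\C$, $G'=\SU p$ and $p\geq3$, or
$\F=\HH$, $G'=\SP p$ and $p\geq1$. The group $Z$ consists of pairs of unit
scalars, and it acts on the Hermitian product $z\in\F$ of two vectors by
$z\mapsto z_1z\bar z_2$. The orbits of $G_{v_1}$ in $V_2=\F\oplus\F^{p-1}$ are
the products of $Z$-orbits in $\F$ with spheres in $\F^{p-1}$. So the slice is
polar exactly when $Z$ acts polarly on $\F$. If $p>1$, the second summand adds
one to the cohomogeneity and one reflection to~$\Gamma$.

For $\F=\C$, the condition $k\geq3$ says that $Z$ acts trivially on $\C$, so $G$
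is $\SU p$ or $\U p$. For $\F=\HH$, the connected subgroups of $\SO4$ that are
polar and not transitive on $\bS^3$ are conjugate to the block subgroups
\[ \{1\},\qquad \SO2,\qquad \SO3,\qquad \SO2\times\SO2 . \]
They have cohomogeneity $4,3,2,2$, and their Weyl groups are generated by
$0,1,1,2$ commuting reflections. The corresponding groups $Z$ are the trivial
group, the diagonal $\U1$, the diagonal $\SP1$, and $\mathbf T^2$. For $p\geq2$
we obtain the last four rows of Table~1. For $p=1$ only the first two have
$k\geq3$. They give the Hopf action and $\U2$ on $\C^2\oplus\C^2$.
\end{proof}

\section{Conclusion}\label{conclusion}

Theorem~\ref{main} was proved in Section~\ref{mainstep}. To prove
Theorem~\ref{list}, we may assume that $G$ is connected.

Suppose that $X$ is an orbifold, that $k\geq3$ and that $V$ is not polar. Let $H$
be a principal isotropy group and $K=N_G(H)/H$, so that $X=\bS(V^H)/K$. If $K$
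does not act almost freely, then $X$ has constant curvature $4$ by
Theorem~\ref{constant}, and Proposition~\ref{reducible} applies.

Otherwise $K^0$ is $\U1$ or $\SU2$, and we claim that $H$ is trivial. Two
representations with isometric orbit spaces without boundary have the same
dimension \cite[Proposition~1.1]{GL14}. So, if $H$ is not trivial, $X$ has
boundary. Then some involution $\sigma\in K$ fixes a unit vector and acts on its
slice as a reflection. The $(-1)$-eigenspace of $\sigma$ in $V^H$ has dimension
$1+\dim\mathfrak k^-$, where $\mathfrak k^-$ is the $(-1)$-eigenspace in the Lie
algebra of~$K$. If $\sigma$ commuted with a circle in $K^0$, both eigenspaces
would have even dimension, since the circle fixes no non-zero vector in either
of them. This is impossible. Hence $K^0=\U1$, and $\sigma$ anticommutes with its
generator. Then both eigenspaces of $\sigma$ in $V^H$ have dimension $2$, so
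$k=2$. This proves the claim. Thus $G=K$ acts almost freely, that is, without
zero weights, and we are in the second case of Theorem~\ref{list}.

Conversely, the slices at non-zero vectors are polar if $V$ is polar, if $k=2$,
or if the action is almost free. Consider a representation in Table~1. The slices
at $v_1$ and $v_2$ were computed in the proof of Proposition~\ref{reducible},
without using the curvature of $X$. They are polar, and $k\geq3$. Every non-zero
vector is conjugate to a multiple of $v_2$ or of some $v_1+w$ with $w\in V_2$.
The slice at $v_1+w$ is the slice of $N_{v_1}$ at $w$, so it is polar too. Hence
$X$ is an orbifold.

The representation is not polar. Indeed, a section through $v_1$ would lie in
$\R v_1\oplus V_2$, and one through $v_2$ in $V_1\oplus\R v_2$. As all sections
are conjugate, they would have dimension at most~$2$. The action is not almost
free either, since $G$ has rank at least~$2$. By the first part of the proof, $X$
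has constant curvature $4$, and Proposition~\ref{reducible} gives the last column
of Table~1. \qed

\end{document}
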